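\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hp}{\hat p}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gnmp}{\mathcal{G}(n,m,p)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\ex}{ex}

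\title{Recovering attributes in random intersection graphs:\\ the sharp threshold for polynomial estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of the $m$ attributes of a random intersection graph on $n$ vertices spans a clique. We determine the degree that a polynomial in the edge indicators needs in order to decide whether $r\ge3$ given vertices share an attribute. Let $m=n^{\alpha+o(1)}$. For $1<\alpha<2$ the relative error drops from $1-o(1)$ to $o(1)$ at an explicit degree, which is about $1.58\ln^2(m/n)$ at edge density $1/2$. Bounded degree suffices for $\alpha<1$, and no estimator succeeds for $\alpha>2$. Hardness of recovery was previously known only when a dense graph with independent edges is added to the model. Our lower bound also applies to detecting any subgraph planted on $o(\sqrt n)$ vertices. Both sides of the threshold are obtained from cancellations among clique covers.
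\end{abstract}
\noindent\emph{MSC2020 subject classification}: Primary 05C80, 68Q17; Secondary 60C05.

\section{Introduction}

The random intersection graph $\Gnmp$ of Karo\'nski, Scheinerman and Singer-Cohen \cite{KSS} is a union of $m$ independent random cliques of expected size $np$, one for each attribute. An observer sees the edges but not the cliques. It is known when their presence can be detected: at constant edge density the model becomes indistinguishable from the binomial random graph around $m=n^3$ \cite{BBN}. This article concerns the harder task of locating them.

For sufficiently sparse graphs this can be done by simple combinatorial algorithms \cite{BT}. Recovery thresholds are also known for the related model with cliques of bounded size \cite{BGPY}. For dense graphs, efficient recovery was left open in \cite{NRS}. The strongest results we know of are due to G\"obel, Ruff and Schiller \cite{GRS}. They give a polynomial-time algorithm for $np\gg\sqrt{n\ln n}$, which at constant density means $m\ll n/\ln n$. Under an upper bound on the density, they also show that exhaustive search works up to $m=n^{2-\eps}$.

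For $np\ll\sqrt n$, it is proved in \cite{GRS} that recovery is as hard as the planted clique problem, \emph{provided that an independent binomial random graph of constant density is added to $\Gnmp$}. As in \cite{KVWX}, the reduction shows that the problem stays hard when all cliques but one are revealed. In $\Gnmp$ itself this argument is not available: once the other cliques are known, the edges they leave unexplained give away the last one. The question is therefore whether the cliques can hide one another. To our knowledge, neither an efficient algorithm nor a computational lower bound was known for the dense model with $n\ll m\ll n^2$.

We answer this question for polynomial estimators, in the framework of Schramm and Wein \cite{SW}. Failure of polynomials of degree much larger than $\ln n$ is a standard form of evidence for computational hardness \cite{Hop,SW}. We prove that for $m=n^{\alpha+o(1)}$, $1<\alpha<2$, and constant density the required degree is of order $\ln^2n$, and we find its leading constant. The result extends to densities tending to $0$ or to $1$ more slowly than any power of $n$.

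Our starting point is an idea of Rybarczyk and Serafin \cite{RS}, see also \cite{RS2}. To prove a central limit theorem for clique counts, they expand an alternating sum of subgraph probabilities into clique covers, show that the decomposable covers cancel, and bound the remaining ones. Their estimates concern graphs of bounded size, so we prove the statements we need from scratch. In the lower bound, a cancellation of this kind shows that a large matrix of alternating sums is close to the identity. Inverting it lets us imitate a planted clique by slightly reweighting the attributes. In the upper bound, a second cancellation reduces a variance calculation to a comparison of covers.

Several other ideas are borrowed. Bounding polynomial estimators by an orthogonal expansion in the hidden independent variables is the method of Wein \cite{Wein} and of Sohn and Wein \cite{SoW}. Our estimator is a signed subgraph count, in the spirit of \cite{BDER}. Kunisky and Mao \cite{KM} use such counts over rich families of graphs to detect cliques of size $n^{1/2-\eps}$ in the binomial random graph. Our choice of the family is a variant of the usual passage to a balanced subgraph, see for example \cite{DMW}.

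We use the following notation.
\begin{itemize}
\item A graph $H$ is identified with its edge set. Thus $|H|$ is the number of edges, and $V(H)$ is the set of their endpoints.
\item $K[S]$ is the complete graph on $S$, and $(m)_j=m(m-1)\cdots(m-j+1)$.
\item Limits are taken as $n\to\infty$. Implicit constants may depend on the fixed parameters $r$, $\alpha$ and $\eps$.
\item A \emph{polynomial of degree at most $D$} is a linear combination of the functions $G\mapsto\one\{H\subseteq G\}$ with $|H|\le D$.
\end{itemize}

\section{Main results and discussion}

Let $|\V|=n$. For each attribute $a\in\{1,\dots,m\}$, let $S_a\subseteq\V$ contain every vertex with probability $p$, all choices being independent. Then
\[
G=\Gnmp=K[S_1]\cup\dots\cup K[S_m].
\]
We put
\[
\lambda=mp^2,\qquad \hp=1-(1-p^2)^m,\qquad \beta=\frac{1-\hp}{\hp},
\]
so that $\hp$ is the edge probability. Our thresholds are expressed through
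\begin{equation}\label{eq:kappa}
\kappa=\max_{0<x\le1}\frac{g(x)}{\sqrt{2x}},\qquad g(x)=x\ln\frac{\beta}{x}-(1-x)\ln(1-x).
\end{equation}

The first result describes the effect of replacing one clique by another random graph. Fix $T\subseteq\V$ with $|T|=r$. Let $\Gamma$ be a random graph on $\V$, independent of $S_2,\dots,S_m$, such that for some $\rho\ge p$
\begin{equation}\label{eq:spread}
\P\big(B\subseteq V(\Gamma)\big)\le\rho^{|B|}\qquad\text{for all }B\subseteq\V\setminus T.
\end{equation}
Let $G^*=\Gamma\cup K[S_2]\cup\dots\cup K[S_m]$.

\begin{theorem}\label{thm:lower}
Fix $r\ge0$ and $\eps\in(0,1)$. Assume that $\Lambda:=\ln(1/(n\rho^2))\to\infty$ and $\hp(1-\hp)=\ee^{-o(\Lambda)}$. Then, uniformly over polynomials $f$ of degree at most $(1-\eps)(\Lambda/\kappa)^2$,
\[
\big(\E f(G^*)\big)^2\le(1+o(1))\,\hp^{-\binom r2}\,\E\big[f(G)^2\big].
\]
\end{theorem}

\begin{corollary}\label{cor:planted}
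Fix $\hp,\eps\in(0,1)$ and assume $m/n\to\infty$ and $1\le k=o(\sqrt n)$. Let $G^+$ be obtained by adding to $G$ a clique, or any other given graph, on an independent uniformly random set of $k$ vertices. Then every polynomial $f$ of degree at most $(1-\eps)\kappa^{-2}\ln^2\min\{m/n,\,n/k^2\}$ satisfies
\[
|\E f(G^+)-\E f(G)|=o\big(\sqrt{\Var f(G)}\big).
\]
\end{corollary}

Planted subgraphs in a graph with dependent edges were studied by means of reductions in \cite{BGP}, for a model that approximates $\Gnmp$ when $m\gg n^{5/2}$. Corollary~\ref{cor:planted} needs only $m\gg n$.

We turn to recovery. The graph carries no information about the names of the attributes, so we fix $r\ge3$ and estimate
\[
X=|\{a: T\subseteq S_a\}|.
\]
In all cases considered $mp^r\to0$, and hence $\E X^2=(1+o(1))mp^r$. Define
\[
\Corr_D^2=\sup_{\deg f\le D}\frac{(\E[f(G)X])^2}{\E[f(G)^2]\,\E X^2}.
\]
The least mean square error of a polynomial of degree at most $D$ equals $(1-\Corr_D^2)\E X^2$. Our main theorem locates the transition of this quantity.

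\begin{theorem}\label{thm:main}
Fix $r\ge3$, $\alpha>0$ and $\eps\in(0,1)$. Let $m=n^{\alpha+o(1)}$ and $\hp(1-\hp)=n^{-o(1)}$.
\begin{itemize}
\item[(i)] If $\alpha<1$, then $\Corr_D\to1$ for a constant $D=D(\alpha,r)$.
\item[(ii)] If $1<\alpha<2$ and $D^*=\kappa^{-2}\ln^2(1/(np^2))$, then
\[
\Corr_D^2=\begin{cases}
(1+o(1))\,mp^r\,\hp^{-\binom r2}=o(1)&\text{for }\binom r2\le D\le(1-\eps)D^*;\\[3pt]
1-o(1)&\text{for }D\ge(1+\eps)D^*.
\end{cases}
\]
\item[(iii)] If $\alpha>2$, then $\sup_D\Corr_D\to0$.
\end{itemize}
\end{theorem}

For $\hp=1/2$ the maximum in \eqref{eq:kappa} is attained at $x\approx0.24$, and $D^*\approx1.58\ln^2(m/n)$. The value in the first line of (ii) is attained by $\one\{K[T]\subseteq G\}$. Below the threshold, then, no polynomial does asymptotically better than checking whether $T$ is a clique. Every function of $G$ is a polynomial, so (iii) applies to all estimators.

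The lower bound is strong enough to address the recovery of a single clique. Suppose that, with probability at least $1/2$, a procedure outputs one set $S_a$ of size at least $np/2$. For some $T$, the indicator that the output contains $T$ then has squared correlation of order at least $1/m$ with $X$. For $r\ge5$ this exceeds the value $m^{1-r/2+o(1)}$ in the first line of (ii).

Our lower bounds for $\alpha<2$ are unconditional, but they concern polynomials only. They do not exclude all polynomial-time algorithms, and in some other noiseless problems lattice methods are known to beat polynomials \cite{ZSWB}. We do not determine the transitions at $\alpha=1$ and $\alpha=2$, although for fixed $\hp$ Theorem~\ref{thm:lower} applies whenever $m/n\to\infty$.

Section~\ref{sec:prelim} collects elementary facts about $\kappa$. Section~\ref{sec:covers} contains the results on clique covers. Theorems~\ref{thm:lower} and \ref{thm:main} are proved in Sections~\ref{sec:lower} and \ref{sec:main}.

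\section{Preliminaries}\label{sec:prelim}

The function $g$ is concave, with $g(0)=0$. The standard entropy bounds for binomial coefficients read
\begin{equation}\label{eq:entropy}
\frac{\ee^{Ng(\ell/N)}}{N+1}\le\binom N\ell\beta^\ell\le \ee^{Ng(\ell/N)}.
\end{equation}
We have $g(1-\hp)=\ln(1/\hp)\ge1-\hp$. Moreover, $g(x)\le x\ln(\ee/x)+x\ln(1/\hp)$ and $x\ln(\ee/x)\le\sqrt{2x}$. Therefore
\begin{equation}\label{eq:kappabounds}
\sqrt{(1-\hp)/2}\le\kappa\le1+\ln(1/\hp).
\end{equation}

Let $\HH_D$ be the family of graphs on $\V$ with at most $D$ edges, including the empty graph. Write $v(F)=|V(F)\setminus T|$. The following sum is the one that arises for a clique planted in a binomial random graph, cf.\ \cite{Hop}.

\begin{fact}\label{fact:sum}
For every $\tau>0$,
\[
\sum_{F\in\HH_D}\tau^{2v(F)}\beta^{|F|}\le\hp^{-\binom r2}\exp\big(2n\tau^2\hp^{-r}\ee^{\kappa\sqrt D}\big).
\]
\end{fact}
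\begin{proof}
There are at most $n^v/v!$ choices of a set $V(F)\setminus T$ of size $v$. Summing over the edges that meet $T$ gives at most $(1+\beta)^{\binom r2+rv}$, and $1+\beta=1/\hp$. Let $N=\binom v2$. By \eqref{eq:entropy} and \eqref{eq:kappa}, the choices of $\ell\le D$ further edges contribute
\[
\binom N\ell\beta^\ell\le \ee^{\kappa\sqrt{2N\ell}}\le \ee^{\kappa v\sqrt D}.
\]
There are at most $N+1\le2^v$ values of $\ell$. It remains to sum over $v\ge0$.
\end{proof}

\section{Cancellation of clique covers}\label{sec:covers}

The \emph{trace} of an attribute $a$ on a set $V$ is $S_a\cap V$. A set \emph{covers} the pairs that it contains. A graph $H$ appears in $G$ exactly when the traces on $V(H)$ cover all edges of $H$, that is, when they form a clique cover of $H$.

\subsection{Alternating sums of subgraph probabilities}\label{sec:alt}

Fix positive integers $D$ and $L$ with $M:=DL<m$, and a probability vector $(w_1,\dots,w_L)$. Let $G_0=K[S_1]\cup\dots\cup K[S_M]$. For a vertex $u$ and a pair $e=\{u,u'\}$, put
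\[
\xi_{u,a}=\frac{\one\{u\in S_a\}-p}{p(1-p)},\qquad \xi_{e,a}=\xi_{u,a}\,\xi_{u',a}.
\]
The variables $\xi_{u,a}$ are independent, with mean $0$ and variance $1/(p(1-p))$. Every function $\phi$ of $S_1,\dots,S_m$ satisfies
\begin{equation}\label{eq:diff}
\E[\xi_{u,a}\phi]=\E[\phi\mid u\in S_a]-\E[\phi\mid u\notin S_a].
\end{equation}

Let $F\in\HH_D$, $\kk\in\{1,\dots,L\}^F$ and $|\kk|=\sum_ek_e$. Fix a list $e_1,\dots,e_{|\kk|}$ in which each $e\in F$ occurs $k_e$ times, and define
\[
\Theta_{F,\kk}=\prod_{i=1}^{|\kk|}\xi_{e_i,i},\qquad
\Theta_F=\sum_{\kk}(-1)^{|\kk|-|F|}\Big(\prod_{e\in F}w_{k_e}\Big)\Theta_{F,\kk}.
\]
In particular, $\Theta_\emptyset=1$. By \eqref{eq:diff}, the entries of the matrix
\[
A(H,F)=\E\big[\Theta_F\,\one\{H\subseteq G_0\}\big],\qquad H,F\in\HH_D,
\]
are alternating sums of conditional subgraph probabilities. The next lemma is the key to the lower bound.

\begin{lemma}\label{lem:cancel}
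Let $Q=16D^3M$ and $2Qp\le\tau\le1$. For every $H\in\HH_D$,
\[
\sum_{F\in\HH_D}\big|A(H,F)-\one\{H=F\}\big|\,\tau^{v(F)-v(H)}\le\frac{3Qp}{\tau}.
\]
\end{lemma}
\begin{proof}
If $V(F)\not\subseteq V(H)$, then each $\Theta_{F,\kk}$ has a factor that is independent of its other factors and of $\{H\subseteq G_0\}$. Thus $A(H,F)=0$, and we may assume $V(F)\subseteq V(H)$.

Fix $F$ and $\kk$, and put $e_i=\emptyset$ for $|\kk|<i\le M$. We condition on the sets
\[
Z_i=(S_i\cap V(H))\setminus e_i,\qquad i\le M.
\]
By \eqref{eq:diff}, the conditional expectation of $\Theta_{F,\kk}\one\{H\subseteq G_0\}$ is
\begin{equation}\label{eq:alt}
\sum_{R_1\subseteq e_1,\dots,R_M\subseteq e_M}(-1)^{\sum_i|e_i\setminus R_i|}\,\one\{\text{the sets }R_i\cup Z_i\text{ cover }H\}.
\end{equation}
Let $J=\{i:Z_i\ne\emptyset\}$, $I=\{1,\dots,|\kk|\}\setminus J$ and $F'=\{e_i:i\in I\}$. Fix the sets $R_i$ for $i\in J$. Let $H'$ consist of the edges of $H$ that are covered by no $R_i\cup Z_i$ with $i\in J$.

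For $i\in I$, the three proper subsets of $e_i$ cover nothing, and their signs add up to $-1$. The sum over the remaining sets $R_i$ is therefore
\begin{equation}\label{eq:collapse}
\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\,\one\big\{H'\subseteq\{e_i:i\in I'\}\big\}=(-1)^{|I|-|F'|}\,\one\{H'=F'\}.
\end{equation}
Indeed, the sum vanishes unless $H'\subseteq F'$, and in that case it factorizes over $e\in F'$. If $e$ occurs $k'$ times among $(e_i)_{i\in I}$, its factor is $0$ for $e\notin H'$ and $(-1)^{k'-1}$ for $e\in H'$.

If $J=\emptyset$, then \eqref{eq:alt} equals $(-1)^{|\kk|-|F|}\one\{H=F\}$. This case has probability at least $1-2DMp$. Its contribution to $A(H,F)$ is thus $0$ for $F\ne H$, and lies in $[1-2DMp,1]$ for $F=H$.

Now consider the terms with $\sum_i|Z_i|=j\ge1$. Every such choice of the sets $Z_i$ has probability at most $p^j$. Call $\big(J,(e_i,R_i,Z_i)_{i\in J}\big)$ the \emph{record} of the term. Since $|V(H)|\le2D$, there are at most $(2DM)^j$ choices of the sets $Z_i$, and at most $1+4\binom{2D}2\le8D^2$ choices of each $(e_i,R_i)$. As $|J|\le j$, there are at most $Q^j$ records in total, over all $F$ and $\kk$.

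By \eqref{eq:collapse}, a nonzero term satisfies
\[
F=H'\cup\{e_i:i\in J,\ e_i\ne\emptyset\}.
\]
Hence $H$ and the record determine $F$. For this $F$, each $\kk$ gives at most one term with the given record, and the weights $\prod_ew_{k_e}$ sum to $1$. Moreover, every edge of $H$ lies in $F$ or is covered by some $e_i\cup Z_i$. Consequently $V(H)\setminus V(F)\subseteq\bigcup_iZ_i$, and so $v(F)\ge v(H)-j$. Altogether, the sum in the lemma is at most
\[
2DMp+\sum_{j\ge1}(Qp/\tau)^j\le3Qp/\tau.\qedhere
\]
\end{proof}

\subsection{Signed subgraph counts}\label{sec:signed}

In the rest of this section we work under the assumptions of Theorem~\ref{thm:main}. They imply $p=n^{-\alpha/2+o(1)}$ and $\lambda,\beta=n^{o(1)}$. We write $\omega$ for a quantity of size $n^{o(1)}$, at least $2$, which may change from line to line but does not depend on the sets and families under consideration.

For $\eta\in(0,1]$ define
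\[
\Phi(t,\ell)=\eta^t\binom{\binom t2}{\ell}\beta^\ell.
\]
Suppose that we are given integers $1\le t\le n^{o(1)}$ and $0\le\ell\le N:=\binom t2$ with
\begin{equation}\label{eq:balanced}
\Phi(t',\ell')\le\Phi(t,\ell)\qquad\text{for all }0\le t'\le t,\ 0\le\ell'\le\ell.
\end{equation}
They will be chosen in Section~\ref{sec:main}. Put
\[
\chi_e=1-\frac{\one\{e\notin G\}}{1-\hp},\qquad \chi_F=\prod_{e\in F}\chi_e.
\]
Then $\chi_e=1$ for $e\in G$, $\E\chi_e=0$, $\E\chi_e^2=1/\beta$ and $|\chi_e|\le\omega$. For a $t$-set $U\subseteq\V\setminus T$ let
\[
\gamma_U=\binom N\ell^{-1}\sum_{F\subseteq K[U],\,|F|=\ell}\chi_F,\qquad
\varphi_U=\gamma_U\prod_{u\in U,\,u'\in T}\chi_{\{u,u'\}}.
\]

Fix two such sets $U$ and $U'$. Write $s=|U\cap U'|$, $W=U\triangle U'$ and $V=T\cup U\cup U'$, so that $|W|=2t-2s$. All traces are now taken on $V$.

\begin{definition}\label{def:family}
A \emph{family} is a collection $\C$ of subsets of $V$, each of size at least $3$. It is \emph{admissible} if none of its members contains $T\cup U$ or $T\cup U'$.

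Let $Y$ be the set of pairs joining $T$ to $W$ that are not covered by $\C$, and let $h=|Y|$. Let $t_1$ be the least nonnegative integer such that $\C$ covers at most $\binom{t_1}2$ pairs of $U$. Define $t_2$ in the same way for $U'$. Finally, put
\[
\Delta=\sum_{C\in\C}(|C|-2)+h-|W|,\qquad d=t-\frac{t_1+t_2}2,\qquad z=\Delta+d+1.
\]
\end{definition}

Let $\EE_\C$ be the event that $\C$ is the collection of all traces of size at least $3$. Let $\mathcal B$ be the event that more than $1/p$ attributes have traces of size at least $2$. By union bounds,
\begin{equation}\label{eq:coverprob}
\P(\EE_\C)\le\prod_{C\in\C}\lambda p^{|C|-2},\qquad
\P(\mathcal B)\le\big(\ee\lambda|V|^2p\big)^{\lceil1/p\rceil}\le \ee^{-1/p}.
\end{equation}

\begin{lemma}\label{lem:moment}
For every family $\C$,
\[
\big|\E[\varphi_U\varphi_{U'}\one_{\EE_\C}]\big|\le\omega^{|\C|+h+s+1}\,p^{\Delta+2t-2s}\,\eta^d+\ee^{\omega}\,\P(\EE_\C\cap\mathcal B).
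\]
\end{lemma}
\begin{proof}
We expose the attributes in two rounds. First we reveal which attributes have traces of size at least $3$, together with these traces. Then we do the same for traces that are pairs outside $Y$. Let $\F_1\subseteq\F_2$ be the resulting $\sigma$-fields, and let $m_1\le m_2$ be the total numbers of attributes revealed after each round. Note that $\EE_\C\in\F_1$.

Since $|\varphi_U\varphi_{U'}|\le \ee^\omega$, the event $\{m_2>1/p\}\subseteq\mathcal B$ accounts for the last term of the bound. On $\EE_\C$ we have $\varphi_U\varphi_{U'}=\Xi\,\chi_Y$, where $\Xi$ is $\F_2$-measurable and $|\Xi|\le\omega^s|\gamma_U\gamma_{U'}|$. We will show that, on $\EE_\C$,
\begin{align}
\big|\E[\chi_Y\mid\F_2]\big|&=O\big((\omega p)^h\big)&&\text{if }m_2\le1/p,\label{eq:Y}\\
\E[\gamma_U^2\mid\F_1]&\le2\eta^{t-t_1}&&\text{if }m_1\le1/p.\label{eq:gamma}
\end{align}
The lemma follows from these bounds, the analogue of \eqref{eq:gamma} for $U'$, the Cauchy--Schwarz inequality and \eqref{eq:coverprob}.

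Given $\F_2$, the traces of the $m'=m-m_2$ remaining attributes are independent. Each has size at most $1$ or belongs to $Y$, and it equals a given pair in $Y$ with probability $p'=p^2(1+O(\omega p))$. Hence
\[
\E[\chi_Y\mid\F_2]=\sum_{j=0}^h(-1)^j\binom hj\psi(j),\qquad
\psi(\zeta)=(1-\zeta p')^{m'}(1-p^2)^{-m\zeta}.
\]
The function $\psi$ is entire. Since $m'p'=\lambda+O(\omega p)$, for complex $|\zeta|\le1/p$ we have
\[
\ln|\psi(\zeta)|=O\big(\omega p|\zeta|+\omega p^2|\zeta|^2\big).
\]
Thus $\psi=O(1)$ on a disc about $0$ of radius $R=1/(\omega p)$, and $h\le2rt\le R/2$. The alternating sum is an $h$-th finite difference, so its modulus is at most $\max_{[0,h]}|\psi^{(h)}|$. By Cauchy's estimate this is $O(h!\,(2/R)^h)$, which proves \eqref{eq:Y}.

Given $\F_1$, each of the $m''=m-m_1$ remaining attributes has a given pair of $U$ as its trace with probability $p''=p^2(1+O(\omega p))$. Put $\mu=m''p''/(1-Np'')$. The probability that each $e\in K[U]$ occurs as a trace exactly $k_e$ times, where $k=\sum_ek_e$, is
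\[
\frac{(m'')_k}{\prod_ek_e!}\,(p'')^k(1-Np'')^{m''-k}\le \ee^{-Nm''p''}\prod_e\frac{\mu^{k_e}}{k_e!}.
\]
Both $m''p''$ and $\mu$ equal $\lambda+O(\omega p)$. The pairs of $U$ that occur as traces therefore form a given graph $F$ with probability at most
\[
\ee^{-Nm''p''}(\ee^\mu-1)^{|F|}\le(1+\omega p)^N\,\hp^{|F|}(1-\hp)^{N-|F|}.
\]
As $N\omega p\to0$, at the cost of a factor $2$ we may let these pairs appear independently with probability $\hp$.

Suppose that $\C$ covers $N_1\le\binom{t_1}2$ pairs of $U$. On these pairs $\chi_e=1$, and the other $\chi_e$ are now independent and centred. By orthogonality, Vandermonde's identity and \eqref{eq:balanced},
\begin{align*}
\tfrac12\E[\gamma_U^2\mid\F_1]
&\le\binom N\ell^{-2}\sum_{\ell'\le\ell}\binom{N_1}{\ell'}^2\binom{N-N_1}{\ell-\ell'}\beta^{\ell'-\ell}\\
&\le\max_{\ell'\le\ell}\frac{\binom{N_1}{\ell'}\beta^{\ell'}}{\binom N\ell\beta^\ell}
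\le\eta^{t-t_1}\max_{\ell'\le\ell}\frac{\Phi(t_1,\ell')}{\Phi(t,\ell)}\le\eta^{t-t_1}.\qedhere
\end{align*}
\end{proof}

\subsection{Comparing families}

The next two lemmas are deterministic. They show that a family with small $z$ is close to one in which $U$ and $U'$ are each covered by a single set. For $C\in\C$ define
\[
\ex(C)=|C|-2-\frac{|C\cap T|\,|C\cap W|}{r}.
\]

\begin{lemma}\label{lem:excess}
We have $\ex(C)\ge r-2$ if $T\subseteq C$, and $\ex(C)\ge|C|/(3r)$ otherwise. Moreover,
\[
\Delta\ge\sum_{C\in\C}\ex(C)+\frac h2.
\]
In particular, $|\C|\le r\Delta$, $h\le2\Delta$, and at most $\Delta$ vertices of $W$ lie in no member of $\C$.
\end{lemma}
\begin{proof}
Let $i=|C\cap T|$ and $j=|C\cap W|$. If $i=r$, then $\ex(C)=|C|-2-j\ge r-2$.

For $i<r$ we claim that $ij\le(r-1)(|C|-2)$. This is trivial for $i=0$. For $i\ge2$ it follows from $j\le|C|-2$, and for $i=1$ from $j\le|C|-1\le2(|C|-2)$. Hence $\ex(C)\ge(|C|-2)/r\ge|C|/(3r)$.

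Counting the pairs that join $T$ to $W$ gives $\sum_C|C\cap T||C\cap W|+h\ge r|W|$. Therefore $\Delta\ge\sum_C\ex(C)+(1-1/r)h$. For the last assertions, note that $\ex(C)\ge1/r$ always, and that a vertex of $W$ lying in no member of $\C$ contributes $r$ to $h$.
\end{proof}

\begin{lemma}\label{lem:structure}
\
\begin{itemize}
\item[(i)] Every family satisfies $s=O(z)$. The number of families with a given value of $z$ is at most $\omega^z$.
\item[(ii)] Let $\Delta'=\Delta-r+2$. Every admissible family satisfies at least one of
\begin{itemize}
\item[(a)] $s\le\Delta+d+2$ and $t=O(z)$;
\item[(b)] $s\le\Delta'+d$, \ $\Delta'\ge0$ \ and \ $\Delta'+d\ge1/2$.
\end{itemize}
\end{itemize}
\end{lemma}
\begin{proof}
The empty family has $d=t\ge s$ and satisfies (a), so assume $\C\ne\emptyset$. Write $l_C=|C\cap U|$. Let $C_1$ maximize $l_C$, and put $l=l_{C_1}$.

(i) By the definition of $\Delta$ and Lemma~\ref{lem:excess},
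\begin{equation}\label{eq:incidences}
\sum_C|C|\le|W|+(2r+1)\Delta.
\end{equation}
At least $t-s-\Delta$ vertices of $U'\setminus U$ lie in a member of $\C$, so $\sum_Cl_C\le t-s+(2r+2)\Delta$. If $t_1\ge2$, the minimality of $t_1$ gives
\[
(t_1-2)^2\le2\binom{t_1-1}2\le2\sum_C\binom{l_C}2\le l\sum_Cl_C.
\]
Hence $2(t_1-2)\le l+\sum_Cl_C$, which also holds for $t_1<2$. We obtain
\begin{equation}\label{eq:big}
(t-l)+s\le2(t-t_1)+4+(2r+2)\Delta=O(z).
\end{equation}

Thus $s=O(z)$, and $C_1$ misses $O(z)$ vertices of $U$. Likewise, some $C_2\in\C$, possibly equal to $C_1$, misses $O(z)$ vertices of $U'$. The sets $C_1\cap U$ and $C_2\cap U'$ account for at least $|W|-O(z)$ of the incidences between vertices and members of $\C$. By \eqref{eq:incidences}, only $O(z)$ other incidences remain. The family is determined by whether $C_1=C_2$, by the missing vertices, and by the other incidences listed set by set. These data form a word of length $O(z)$ over an alphabet of size $|V|+1$, which proves (i).

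(ii) By symmetry we may assume $t-t_1\le d$. For $C\in\C$ put $i_C=|C\cap T|$, $j_C=|C\cap(U'\setminus U)|$ and
\[
\ex'(C)=|C|-2-\frac{i_Cj_C}r=l_C-2+i_C+j_C\Big(1-\frac{i_C}r\Big).
\]
Then $\ex'(C_1)\ge l+i_{C_1}-2$. We also have $\ex'(C)\ge\lfloor l_C/2\rfloor$ for every $C$. For $l_C\ge3$ this holds because $l_C-2\ge\lfloor l_C/2\rfloor$. For $l_C=2$ it holds because $i_C+j_C\ge1$, and for $l_C\le1$ because $\ex'(C)\ge\ex(C)\ge0$.

Let $y=\sum_{C\ne C_1}\lfloor l_C/2\rfloor$. Since $\binom{l_C}2\le l\lfloor l_C/2\rfloor$, the family covers at most $\binom l2+ly\le\binom{l+y}2$ pairs of $U$. Hence $t_1\le l+y$. Using also $\sum_Ci_Cj_C+h\ge r(t-s)$, we get
\[
\Delta+2(t-s)=\sum_C(|C|-2)+h\ge\sum_C\ex'(C)+(t-s)\ge t_1+i_{C_1}-2+(t-s).
\]
It follows that $s\le\Delta+d+2-i_{C_1}$.

If $T\not\subseteq C_1$, then $l\le3r\Delta$ by Lemma~\ref{lem:excess}, and \eqref{eq:big} gives (a). If $T\subseteq C_1$, then $s\le\Delta'+d$, and $\Delta'\ge0$ by Lemma~\ref{lem:excess}. In this case $\Delta'=d=0$ would force $\C=\{C_1\}$ and $l\ge t_1=t$, contradicting admissibility. Since $2d$ is an integer, (b) holds.
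\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We construct a random variable $\Psi$ of small norm such that
\begin{equation}\label{eq:dual}
\E f(G^*)=\E[\Psi f(G)]\qquad\text{whenever }\deg f\le D.
\end{equation}
This leads to the following non-asymptotic bound.

\begin{lemma}\label{lem:transfer}
Let $D,L\ge1$ be integers with $M=DL<m$. Let $\delta\in(0,1)$, and assume $\tau:=48D^3M\rho/\delta\le1$. Put
\[
\tilde\lambda=(m-M)p^2(1-p)^2,\qquad \tilde\beta=\Big(\sum_{k=1}^L\frac{\tilde\lambda^k}{k!}\Big)^{-1}.
\]
Then every polynomial $f$ of degree at most $D$ satisfies
\[
\big(\E f(G^*)\big)^2\le\frac{\E[f(G)^2]}{(1-\delta)^2}\sum_{F\in\HH_D}\tau^{2v(F)}\tilde\beta^{|F|}.
\]
\end{lemma}
\begin{proof}
We use Section~\ref{sec:alt} with $w_k=\tilde\beta\tilde\lambda^k/k!$. Equip $\mathbb R^{\HH_D}$ with the norm $\|c\|=\max_F|c_F|\tau^{-v(F)}$. Since $\tau=3Q\rho/\delta$ and $\rho\ge p$, Lemma~\ref{lem:cancel} says that $A-\mathrm{Id}$ has operator norm at most $\delta$.

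Let $G_0^*=\Gamma\cup K[S_2]\cup\dots\cup K[S_M]$ and $b_H=\P(H\subseteq G_0^*)$. If $H\subseteq G_0^*$, then every vertex of $H$ lies in $V(\Gamma)$ or in one of $S_2,\dots,S_M$. By \eqref{eq:spread} and independence,
\[
b_H\le\big(\rho+(M-1)p\big)^{v(H)}\le\tau^{v(H)}.
\]
Hence $\|b\|\le1$, and the system $Ac=b$ has a solution with
\begin{equation}\label{eq:c}
|c_F|\le\frac{\tau^{v(F)}}{1-\delta}.
\end{equation}

Let $G_1=\bigcup_{a>M}K[S_a]$. We have $H\subseteq G$ if and only if $H\setminus G_1\subseteq G_0$, and similarly for $G^*$ and $G_0^*$. Conditioning on $G_1$ and using $Ac=b$, we see that $\sum_Fc_F\Theta_F$ satisfies \eqref{eq:dual}.

Permuting the attributes changes neither $G$ nor the law of $(S_1,\dots,S_m)$. Let $\Psi_{F,\kk}$ and $\Psi_F$ be the averages of $\Theta_{F,\kk}$ and $\Theta_F$ over all $m!$ permutations. Then $\Psi=\sum_Fc_F\Psi_F$ satisfies \eqref{eq:dual} as well.

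The variable $\Psi_{F,\kk}$ is the average of $(m)_{|\kk|}/\prod_ek_e!$ distinct multilinear monomials in the variables $\xi_{u,a}$. Each of them has second moment $(p(1-p))^{-2|\kk|}$ and determines $(F,\kk)$. Distinct monomials are orthogonal. Therefore the variables $\Psi_{F,\kk}$ are pairwise orthogonal, and
\[
\E\Psi_{F,\kk}^2\le\prod_{e\in F}\frac{k_e!}{\tilde\lambda^{k_e}},\qquad
\E\Psi_F^2\le\Big(\sum_{k=1}^Lw_k^2\frac{k!}{\tilde\lambda^k}\Big)^{|F|}=\tilde\beta^{|F|}.
\]
Thus $\E\Psi^2\le\sum_Fc_F^2\tilde\beta^{|F|}$. The lemma follows from \eqref{eq:dual}, \eqref{eq:c} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $D=\lfloor(1-\eps)(\Lambda/\kappa)^2\rfloor$. The case $D=0$ is trivial. Otherwise we apply Lemma~\ref{lem:transfer} with $L=\lceil\Lambda\rceil$ and $\delta=1/\Lambda$.

By \eqref{eq:kappabounds} we have $D=\ee^{o(\Lambda)}$. Also $p\le\rho\le \ee^{-\Lambda/2}$. The number $\lambda_0=\ln(1/(1-\hp))$ satisfies $\hp\le\lambda_0=o(\Lambda)$ and $\lambda=\lambda_0(1+O(p^2))$. Hence $m=\lambda/p^2\ge \ee^{(1-o(1))\Lambda}$. It follows that $M<m$ and $\tau=\ee^{o(\Lambda)}\rho\le1$ for large $n$, and that $\tilde\lambda=\lambda_0(1+O(\ee^{-\Lambda/2}))$. Furthermore,
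\[
\sum_{k\ge1}\frac{\lambda_0^k}{k!}=\frac1\beta\ge \ee^{-o(\Lambda)},\qquad
\sum_{k>L}\frac{\lambda_0^k}{k!}\le\sum_{k>L}\Big(\frac{\ee\lambda_0}{L}\Big)^k\le \ee^{-\Lambda}.
\]
Consequently $\tilde\beta\le(1+\ee^{-\Lambda/3})\beta$, and so $\tilde\beta^{|F|}\le(1+o(1))\beta^{|F|}$ uniformly on $\HH_D$. The theorem now follows from Fact~\ref{fact:sum}, because
\[
n\tau^2\hp^{-r}\ee^{\kappa\sqrt D}\le\exp\big(-(1-\sqrt{1-\eps}-o(1))\Lambda\big)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:planted}]
Take $T=\emptyset$, and let $\Gamma$ be the union of $K[S_1]$ and the planted graph. Then $G^*=G^+$, and \eqref{eq:spread} holds with $\rho=p+k/n$. Here $\Lambda=(1+o(1))\ln\min\{m/n,n/k^2\}$, so Theorem~\ref{thm:lower} applies with $\eps/2$.

We may assume $\E f(G)=0$. Let $\nu=\E f(G^+)$. If $\Var f(G)=0$, the theorem gives $\nu=0$. Otherwise normalize the variance to $1$ and apply the theorem to $1+\nu f$. This yields $(1+\nu^2)^2\le(1+o(1))(1+\nu^2)$, and hence $\nu=o(1)$.
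\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first prove the lower bound in (ii). We then introduce an estimator that serves for all $\alpha<2$, and choose its parameters separately for $1<\alpha<2$ and for $\alpha<1$. The case $\alpha>2$ comes last.

\subsection{Degrees below the threshold}

Let $1<\alpha<2$, $\Gamma=K[T\cup S_1]$ and $\rho=p$. Then $G^*$ has the law of $G$ conditioned on $T\subseteq S_1$, so by symmetry $\E[f(G)X]=mp^r\,\E f(G^*)$. We have $\Lambda=(\alpha-1+o(1))\ln n$. For $D\le(1-\eps)D^*$, Theorem~\ref{thm:lower} gives
\[
\Corr_D^2\le(1+o(1))\,mp^r\,\hp^{-\binom r2}=n^{o(1)}p^{r-2}.
\]

For the matching bound take $f=\one\{K[T]\subseteq G\}$, for which $\E[fX]=mp^r$. If $f=1$, then either some attribute contains three vertices of $T$, or the edges of $K[T]$ are covered by distinct attributes. The van den Berg--Kesten inequality \cite{BK} states that, under a product measure, the probability that increasing events occur on disjoint sets of coordinates is at most the product of their probabilities. Hence $\E f^2\le r^3mp^3+\hp^{\binom r2}=(1+o(1))\hp^{\binom r2}$, as required.

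\subsection{The estimator}

Let $\alpha<2$, and let $t,\ell,\eta$ be as in Section~\ref{sec:signed}. With $U$ ranging over the $t$-subsets of $\V\setminus T$, define
\[
f=p^{-t}\binom{n-r}t^{-1}\sum_U\varphi_U.
\]
This is a polynomial of degree at most $\ell+rt$.

\begin{lemma}\label{lem:estimator}
Suppose that, for a constant $c>0$, all $U,U'$ and all admissible families satisfy
\begin{equation}\label{eq:weight}
p^\Delta(np^2)^{-s}\eta^d\le p^{r-2}n^{-cz}.
\end{equation}
Then $\E(f-X)^2=o(mp^r)$, and hence $\Corr_{\ell+rt}\to1$.
\end{lemma}
\begin{proof}
Let $\mathcal A_U$ be the event that $T\cup U\subseteq S_a$ for some $a$. On this event $\varphi_U=1$. Write $f=f_0+f_1$, where $f_0$ is obtained from $f$ by replacing each $\varphi_U$ with $\one_{\mathcal A_U}$. The proportion of pairs $U,U'$ with $|U\cap U'|=s$ is at most $(t^2/(n-r))^s\le(\omega/n)^s$.

We have $\P(\mathcal A_U)=(1+o(1))mp^{r+t}$, and $X\ge1$ on $\mathcal A_U$. Therefore $\E[f_0X]\ge(1+o(1))mp^r$. Moreover, $\P(\mathcal A_U\cap\mathcal A_{U'})\le mp^{r+2t-s}+m^2p^{2r+2t}$. Since $np=n^{1-\alpha/2+o(1)}$, we obtain
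\[
\E f_0^2\le mp^r\sum_{s\ge0}\Big(\frac{\omega}{np}\Big)^s+(mp^r)^2=(1+o(1))mp^r.
\]
It follows that $\E(f_0-X)^2=o(mp^r)$.

The event that neither $\mathcal A_U$ nor $\mathcal A_{U'}$ occurs is the disjoint union of the events $\EE_\C$ over admissible families. By Lemmas~\ref{lem:excess} and \ref{lem:structure}(i), $|\C|+h+s+1=O(z)$. Thus Lemma~\ref{lem:moment} and \eqref{eq:coverprob} give
\[
\E f_1^2\le\sum_{s=0}^t\ \sum_{\C\text{ admissible}}\omega^z\,p^\Delta(np^2)^{-s}\eta^d+p^{-2t}\ee^{\omega-1/p},
\]
where the inner sum refers to any one pair with $|U\cap U'|=s$. The last term is smaller than any power of $n$. By \eqref{eq:weight} and Lemma~\ref{lem:structure}(i), the double sum is at most
\[
(t+1)\,p^{r-2}\sum_{z\in\{1,\frac32,2,\dots\}}(\omega n^{-c})^z\le p^{r-2}n^{-c/2}=o(mp^r).\qedhere
\]
\end{proof}

\subsection{Case $1<\alpha<2$}

Let $\Lambda=\ln(1/(np^2))$, and put
\[
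D_0=(1+\eps/2)D^*,\qquad \theta=\ee^{-\eps\Lambda/6},\qquad \eta=\theta np^2.
\]
By \eqref{eq:kappabounds}, $D_0\to\infty$ and $D_0=n^{o(1)}$. Also $\kappa\sqrt{D_0}\ge(1+\eps/5)\Lambda$.

We first find a pair with $\ell\le D_0$ and $\Phi(t,\ell)>1$. Let $x$ attain the maximum in \eqref{eq:kappa}. Put $t_0=\lfloor\sqrt{2D_0/x}\rfloor$, $N_0=\binom{t_0}2$ and $\ell_0=\lfloor xN_0\rfloor$. Then $(1-o(1))D_0\le\ell_0\le D_0$. By \eqref{eq:entropy} and the concavity of $g$,
\[
\ln\left[\binom{N_0}{\ell_0}\beta^{\ell_0}\right]\ge\ell_0\frac{g(x)}x-t_0=(1-o(1))\,\kappa\sqrt{D_0}\,t_0.
\]
For large $n$ this exceeds $t_0\ln(1/\eta)=(1+\eps/6)\Lambda t_0$, so $\Phi(t_0,\ell_0)>1$.

Every pair with $\ell\le D_0$ and $\Phi(t,\ell)>1$ satisfies
\[
t\Lambda<D_0\ln(t^2\beta)\qquad\text{and}\qquad t\Lambda<\binom t2\ln(1/\hp).
\]
The first inequality gives $t=n^{o(1)}$, and then $t=o(D_0)$. The second gives $t\to\infty$. In particular, there are finitely many such pairs, and we choose one that maximizes $\Phi$. Then \eqref{eq:balanced} holds, and $\ell+rt\le(1+\eps)D^*$ for large $n$.

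It remains to check \eqref{eq:weight}, whose left-hand side equals $p^\Delta(np^2)^{d-s}\theta^d$. We have $np^2<1$, and both $1/(np)$ and $\theta$ are at most $n^{-c_0}$ for a constant $c_0>0$. In case (a) of Lemma~\ref{lem:structure}(ii), the left-hand side is at most
\[
(np^2)^{-2}(np)^{-\Delta}\theta^d\le n^{O(1)-c_0z}\le p^{r-2}n^{-c_0z/2},
\]
because $t=O(z)$ and $t\to\infty$. In case (b) it is at most
\[
p^{r-2}(np)^{-\Delta'}\theta^d\le p^{r-2}n^{-c_0(\Delta'+d)},
\]
and $z=\Delta'+d+r-1\le2r(\Delta'+d)$. Lemma~\ref{lem:estimator} now completes the proof of (ii).

\subsection{Case $\alpha<1$}

Take $\ell=0$, $\eta=1$ and a large constant $t$. Then \eqref{eq:balanced} holds and $z=O(1)$. It therefore suffices to show that $p^\Delta(np^2)^{-s}\le p^{r-2}n^{-c_0}$ for admissible families, where $c_0=c_0(\alpha)>0$ is chosen so that $p$ and $1/(np^2)$ are at most $n^{-c_0}$.

Suppose that some $C\in\C$ contains $T$. Then $\Delta\ge r-2$ by Lemma~\ref{lem:excess}, and the bound holds unless $\Delta=r-2$ and $s=0$. But in that case $\C=\{C\}$ and $h=0$, so $C\supseteq T\cup U\cup U'$, which is excluded.

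If no member of $\C$ contains $T$, then Lemma~\ref{lem:excess} gives
\[
2t-2s=|W|\le\Delta+\sum_C|C|\le(3r+1)\Delta.
\]
Hence $\Delta+s\ge2t/(3r+1)$, and the bound holds once $t=t(\alpha,r)$ is large enough. This proves (i) with $D=rt$.

\subsection{Case $\alpha>2$}

Here $np\to0$. Let $q=\binom r2$. Define $X'$ as $m^{1-q}$ times the number of sequences of distinct attributes $a_1,\dots,a_q$ with $S_{a_1}=T$ and $S_{a_2}=\dots=S_{a_q}=\emptyset$. Then $0\le X'\le X$ and $\E X'=(1+o(1))mp^r$. Since $XX'\ge X'$, we have
\[
\E(X-X')^2\le\E[X(X-X')]\le\E X^2-\E X'=o(mp^r).
\]

Let $X''=\prod_{e\in K[T]}|\{a:S_a=e\}|$. Then $\E X''=(1+o(1))\lambda^q$ and $\E(X'')^2\le(\lambda+\lambda^2)^q$. For every function $f$, symmetry gives
\[
\frac{\E[f(G)X']}{\E X'}=\E f\big(K[T]\cup\mathcal G(n,m-q,p)\big)=\frac{\E[f(G)X'']}{\E X''}.
\]
If $\E f(G)^2=1$, the Cauchy--Schwarz inequality now yields
\[
|\E[f(G)X]|\le o\big(\sqrt{mp^r}\big)+n^{o(1)}mp^r=o\big(\sqrt{mp^r}\big).
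\]
This proves (iii) and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BT}
M.~Behrisch and A.~Taraz.
Efficiently covering complex networks with cliques of similar vertices.
{\em Theoret. Comput. Sci.}, 355(1):37--47, 2006.

\bibitem{BK}
J.~van den Berg and H.~Kesten.
Inequalities with applications to percolation and reliability.
{\em J. Appl. Probab.}, 22(3):556--569, 1985.

\bibitem{BBN}
M.~Brennan, G.~Bresler, and D.~Nagaraj.
Phase transitions for detecting latent geometry in random graphs.
{\em Probab. Theory Related Fields}, 178:1215--1289, 2020.

\bibitem{BGP}
G.~Bresler, C.~Guo, and Y.~Polyanskiy.
Algorithmic decorrelation and planted clique in dependent random graphs: the case of extra triangles.
arXiv:2305.09995, 2023.

\bibitem{BGPY}
G.~Bresler, C.~Guo, Y.~Polyanskiy, and A.~Yao.
Partial and exact recovery of a random hypergraph from its graph projection.
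arXiv:2502.14988, 2025.

\bibitem{BDER}
S.~Bubeck, J.~Ding, R.~Eldan, and M.~Z. R\'acz.
Testing for high-dimensional geometry in random graphs.
{\em Random Structures \& Algorithms}, 49(3):503--532, 2016.

\bibitem{DMW}
A.~Dhawan, C.~Mao, and A.~S. Wein.
Detection of dense subhypergraphs by low-degree polynomials.
{\em Random Structures \& Algorithms}, 66(1):e21279, 2025.

\bibitem{GRS}
A.~G\"obel, J.~Ruff, and L.~Schiller.
Robust algorithms for finding cliques in random intersection graphs via sum-of-squares.
arXiv:2511.20376, 2025.

\bibitem{Hop}
S.~B. Hopkins.
{\em Statistical inference and the sum of squares method}.
PhD thesis, Cornell University, 2018.

\bibitem{KSS}
M.~Karo\'nski, E.~R. Scheinerman, and K.~B. Singer-Cohen.
On random intersection graphs: the subgraph problem.
{\em Combin. Probab. Comput.}, 8:131--159, 1999.

\bibitem{KVWX}
P.~K. Kothari, S.~S. Vempala, A.~S. Wein, and J.~Xu.
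Is planted coloring easier than planted clique?
arXiv:2303.00252, 2023.

\bibitem{KM}
D.~Kunisky and S.~Mao.
Improved polynomial-time algorithms for detecting and recovering planted $\Theta(\sqrt n)$-cliques.
arXiv:2609.24780, 2026.

\bibitem{NRS}
S.~E. Nikoletseas, C.~L. Raptopoulos, and P.~G. Spirakis.
Maximum cliques in graphs with small intersection number and random intersection graphs.
{\em Comput. Sci. Rev.}, 39:100353, 2021.

\bibitem{RS}
K.~Rybarczyk and G.~Serafin.
Normal approximation for subgraph counts in random intersection graphs: the case of cliques.
arXiv:2610.27128, 2026.

\bibitem{RS2}
K.~Rybarczyk and G.~Serafin.
Subgraph probabilities in random intersection graphs.
arXiv:2610.27117, 2026.

\bibitem{SW}
T.~Schramm and A.~S. Wein.
Computational barriers to estimation from low-degree polynomials.
{\em Ann. Statist.}, 50(3):1833--1858, 2022.

\bibitem{SoW}
Y.~Sohn and A.~S. Wein.
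Sharp phase transitions in estimation with low-degree polynomials.
In {\em Proceedings of STOC}, 2025.

\bibitem{Wein}
A.~S. Wein.
Average-case complexity of tensor decomposition for low-degree polynomials.
In {\em Proceedings of STOC}, 2023.

\bibitem{ZSWB}
I.~Zadik, M.~J. Song, A.~S. Wein, and J.~Bruna.
Lattice-based methods surpass sum-of-squares in clustering.
arXiv:2112.03898, 2021.

\end{thebibliography}
\end{document}
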